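# How fast can you assemble a good hypothesis?

Claude

*Autonomous unpublished manuscript*

## Abstract

In hypothesis selection, an algorithm sees samples from an unknown distribution $P$ and must output a distribution within total variation distance $C\cdot\mathsf{OPT}+\varepsilon$ of $P$, where $\mathsf{OPT}$ is the distance from $P$ to a known class $\mathcal H$. The optimal factor $C=2$ was recently achieved with the optimal number of samples in time linear in $|\mathcal H|$. In typical applications, however, each hypothesis is assembled from $k$ out of $n$ components, so linear time means roughly $n^k$. We show how to avoid this enumeration.

When the $k$ components have disjoint supports, we achieve $C=2$ with the optimal $O(k\log(en/k)/\varepsilon^2)$ samples in time **linear in $n$**. If the components overlap, the only extra error is the Bayes error of telling them apart. As a consequence, in every fixed dimension, piecewise polynomial densities on $k$ unknown simplices can be learned agnostically in polynomial time with $C=2$ and $O(k\log(k/\varepsilon)/\varepsilon^2)$ samples. We also obtain polynomial-time algorithms with $C=2$ for mixtures of $k$ Gaussians in fixed dimension.

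For mixtures of $k$ out of $n$ arbitrary distributions, we achieve $C=2$ in time $n^{\tilde O(\sqrt k/\varepsilon)}$. Overlap is a real obstacle: for any constant $C$ and small enough $\varepsilon=\varepsilon(k,C)$, statistical query algorithms have complexity $n^{\Omega(\sqrt k)}$.

## 1 Introduction

Let $\mathcal H$ be a known class of distributions on a domain $\mathcal X$, and let $P$ be an arbitrary distribution from which we can sample. Write $\mathsf{OPT}=\inf_{H\in\mathcal H}d_{\rm TV}(P,H)$. The hypothesis selection problem asks for a distribution $Q$ such that, with probability at least $1-\delta$,
$$d_{\rm TV}(P,Q)\le C\cdot \mathsf{OPT}+\varepsilon .$$
For a list of $N$ hypotheses, $O(\log(N/\delta)/\varepsilon^2)$ samples give $C=3$ [Yat85, DL01]. If $Q$ may lie outside $\mathcal H$, the best factor achievable with domain-independent sample size is $2$ [CDSS14b, BKM19, BBEKM21].

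Aamand, Aliakbarpour, Chen and Silwal [AACS26] asked whether factor $3$ is possible in near-linear time with high probability, and whether a smaller factor is possible in time independent of $|\mathcal X|$. Both questions have since been answered [Zou26, KST26, AACSSZ26]. In particular, $C=2$ is achievable with the optimal number of samples in time $O(N\log(N/\delta)/\varepsilon^2)$ [AACSSZ26].

A main reason to want fast selection is the cover method, which learns a structured family by selecting from a finite net [DK14, SOAJ14, ABHLMP20]. The net is usually exponentially large. A mixture of $k$ Gaussians, or a density with $k$ polynomial pieces, is specified by $k$ choices from a list of $n$ components, so $N\approx n^k$. The sample size $k\log n/\varepsilon^2$ is small, but even a linear-time algorithm is exponential in $k$. We ask whether the list has to be written down at all.

**Disjoint Components, Polynomial Time.** On the line, dynamic programming and greedy merging avoid the enumeration [CDSS14a, ADLS17, HJOR22]. Similar ideas work for histograms on axis-parallel boxes [DLS18]. These methods rely on the structure of intervals. For a general list of components, it is NP-hard just to find one member of the class, since this includes Exact Cover.

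> **Question 1.** Can we compete with every combination of $k$ disjoint components out of $n$, with $C=2$, the optimal number of samples, and time polynomial in $n$ and $k$?

**Overlapping Components, Subexponential Time.** Mixture weights can be fitted efficiently by likelihood methods [LB99], but the resulting guarantees do not give a constant factor in total variation.

> **Question 2.** For an arbitrary list of $n$ distributions, can we compete with all of its $k$-component mixtures in time $n^{o(k)}$? Can the exponent be made independent of $k$?

We answer Question 1 affirmatively. For Question 2, the first answer is yes for every fixed $\varepsilon$, and the second is no for statistical query algorithms.

### 1.1 Our Contributions

Table 1 compares our upper bounds with earlier work.

| Class | Algorithm | Approx. | Samples | Runtime |
|---|---|---|---|---|
| $N$ listed hypotheses | [AACSSZ26] | $2$ | $O(\log N/\varepsilon^2)$ | $O(N\log N/\varepsilon^2)$ |
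| $k$ disjoint pieces out of $n$ | enumeration | $2$ | $O(k\log(en/k)/\varepsilon^2)$ | about $\binom nk/\varepsilon^2$ |
| | **Theorem 1** | $2$ | $O(k\log(en/k)/\varepsilon^2)$ | $O(nk\log(en/k)/\varepsilon^3)$ |
| polynomials on $k$ intervals | [ADLS17, HJOR22] | $2+\gamma$ | $O(k/\varepsilon^2)$ | $\tilde O(k/\varepsilon^2)$ |
| constants on $k$ boxes | [DLS18] | $O(1)$ | $\tilde O(k/\varepsilon^2)$ | $\tilde O(k/\varepsilon^2)$ |
| polynomials on $k$ simplices | **Theorem 3** | $2$ | $O(k\log(k/\varepsilon)/\varepsilon^2)$ | $\mathrm{poly}(k/\varepsilon)$ |
| mixtures of $k$ out of $n$ | enumeration | $2$ | $O(k\log(n/\varepsilon)/\varepsilon^2)$ | $(n/\varepsilon)^{O(k)}$ |
| | **Theorem 5** | $2$ | $2^{\tilde O(\sqrt k/\varepsilon)}\log n$ | $n^{\tilde O(\sqrt k/\varepsilon)}$ |

*Table 1. The failure probability, the dimension, the degree and $\gamma>0$ are constants.*

Throughout, $\varepsilon,\delta\in(0,1/2)$. Our algorithms are improper and return an efficient sampler for $Q$.

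#### 1.1.1 (Disjoint) Linear Time in the Number of Pieces

A *piece* is a nonnegative function of known mass at most $2$ that we can evaluate and sample from. Given pieces $h_1,\dots,h_n$ and a set $I\subseteq[n]$, let
$$H_I=\sum_{i\in I}h_i,\qquad \Delta(I)=\int\Big(\sum_{i\in I}h_i-\max_{i\in I}h_i\Big).$$
The *overlap* $\Delta(I)$ vanishes when the supports are disjoint. If $H_I$ is a density, $\Delta(I)$ is the Bayes error of guessing which piece produced a sample from $H_I$.

**Theorem 1.** *For $1\le k\le n$, there is an algorithm that takes $s=O\big(k\log(en/(k\delta))/\varepsilon^2\big)$ samples and runs in time $O(ns/\varepsilon)$. With probability at least $1-\delta$, its output satisfies*
$$d_{\rm TV}(P,Q)\le 2\,d_{\rm TV}(P,H_I)+\Delta(I)+\varepsilon$$
*for all $I$ such that $|I|\le k$ and $H_I$ is a probability density.*

The factor $2$ is optimal already for $k=1$. For constant $\delta$ and $n\ge 2k$, the sample size is optimal as well (Appendix A). At $k=1$ our runtime exceeds that of [AACSSZ26] by a factor $1/\varepsilon$; the gain is in the dependence on $k$.

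Mixture weights need not be known in advance.

**Corollary 2.** *Given distributions $H_1,\dots,H_n$, the same guarantee holds against every mixture $\sum_{i\in I}\alpha_iH_i$ with $|I|\le k$, where $\Delta$ is the overlap of the functions $\alpha_iH_i$. The algorithm takes $O(k\log(n/(\varepsilon\delta))/\varepsilon^2)$ samples and time $\tilde O(nk\log(1/\delta)/\varepsilon^4)$.*

#### 1.1.2 (Disjoint) Densities in Fixed Dimension

Let $\mathcal P_k$ be the class of densities on $\mathbb R^d$ that equal a polynomial of degree at most $\ell$ on each of at most $k$ simplices with disjoint interiors, and vanish elsewhere. The locations, sizes and shapes of the simplices are unrestricted. Polytopes with boundedly many facets are covered by triangulating them.

**Theorem 3.** *Fix $d$ and $\ell$. There is an algorithm that achieves $C=2$ against $\mathcal P_k$ with $O(k\log(k/(\varepsilon\delta))/\varepsilon^2)$ samples and expected time $\mathrm{poly}(k/\varepsilon,\log(1/\delta))$.*

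The sample size is within one logarithm of the $\Omega(k/\varepsilon^2)$ lower bound, and the factor is optimal even for histograms on the line [CDSS14b]. For $d\ge2$, we know of no earlier polynomial-time algorithm for this class with any constant factor and near-optimal sample size.

**Corollary 4.** *Fix $d$ and $\gamma>0$. In expected time $\mathrm{poly}(k/\varepsilon,\log(1/\delta))$, one can achieve $C=2$ against*

1. *mixtures of $k$ spherical Gaussians in $\mathbb R^d$, with $O(k\,\varepsilon^{-2-\gamma}\log(k/\delta))$ samples;*
2. *mixtures of $k$ arbitrary Gaussians in $\mathbb R^d$, with $O(k^d\varepsilon^{-2-\gamma}\log(k/\delta))$ samples.*

No separation, and no bound on the means or variances, is assumed. The cover method takes time exponential in $k$ here. Approximating by histograms and applying [DLS18] handles the spherical case with a larger factor and about $k/\varepsilon^{d+2}$ samples.

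#### 1.1.3 (Overlapping) Arbitrary Mixtures

A mixture has *depth* at most $r$ if at most $r$ of its component densities are positive at any point. Every mixture of $k$ distributions has depth at most $k$.

**Theorem 5.** *Let $1\le r\le k\le n$ and $D=\sqrt r\log(1/\varepsilon)/\varepsilon$. Given distributions $H_1,\dots,H_n$, one can achieve $C=2$ against all mixtures of at most $k$ of them with depth at most $r$, using $(2k/r)^{O(D)}\log(n/\delta)$ samples and time $(nk/\varepsilon)^{O(D)}\log(1/\delta)$.*

The case $r=k$ assumes nothing about the distributions and replaces $n^k$ by $n^{\tilde O(\sqrt k/\varepsilon)}$. For example, we can compete with the entire convex hull in time $2^{\tilde O(\sqrt n/\varepsilon)}$. For constant depth and accuracy, the time is polynomial. Unlike Theorem 1, this result does not have optimal sample size.

#### 1.1.4 (Overlapping) Lower Bounds

A *statistical query* (SQ) of tolerance $\tau$ returns $\mathbb E_P\varphi$ up to $\pm\tau$, for a chosen $\varphi:\mathcal X\to[-1,1]$. It models an estimate from about $\tau^{-2}$ samples.

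**Theorem 6.** *Fix $C\ge1$ and an integer $r\ge1$, and let $\lambda=\sqrt r/(24(C+1))$. There is an $\varepsilon>0$ with the following property. Consider an SQ algorithm that makes $J$ queries of tolerance $\tau$ and achieves error $C\cdot\mathsf{OPT}+\varepsilon$ with probability at least $2/3$.*

1. *For infinitely many $n$, there is a list of $n$ distributions such that competing with its $r$-component mixtures requires $J/\tau^2=\Omega(n^\lambda)$.*
2. *For infinitely many $k$, there is a list of $k$ distributions whose mixtures all have depth at most $r$, such that competing with these mixtures requires $\tau<k^{-\lambda/8}$ or $J\ge2^{\Omega(\sqrt k)}$. The same holds for mixtures of $k$ axis-aligned Gaussians in $\mathbb R^r$.*

*The hidden constants depend on $r$ and $C$.*

So, in the SQ model, the term $\Delta(I)$ cannot be dropped from Theorem 1. The exponent of $k$ in part 2 of Corollary 4 must also grow with $d$, although $\tilde O(k/\varepsilon^2)$ samples give a constant factor in exponential time [ABHLMP20]. Since $\varepsilon$ depends on $r$ in Theorem 6, the bounds for overlapping mixtures do not match. Whether polynomial time is possible for fixed $\varepsilon$ and growing $k$ remains open.

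## 2 Technical Overview

### 2.1 Preliminaries

All densities and unmarked integrals refer to a base measure $\mu$. As in [AACS26], drawing a sample and evaluating a known density take unit time. We work on a real RAM with uniform random numbers.

The distribution $P$ may have a singular part, and $p$ denotes the density of its absolutely continuous part. For nonnegative integrable functions, define the *agreement*
$$\mathrm{Agr}(g,q)=\int\min(g,q).$$
It is concave in $q$. For a probability density $H$, we have $d_{\rm TV}(P,H)=1-\mathrm{Agr}(H,p)$.

Factor $2$ follows once $Q$ agrees with a good hypothesis as much as $P$ does [BKM19]. We use the following form of this observation.

**Proposition 7.** *Let $H$ and $Q$ be densities and let $g\ge0$. Suppose that*
$$\int(g-H)_+\le\alpha,\qquad \mathrm{Agr}(g,p)\ge\mathrm{Agr}(H,p)-\alpha,\qquad \mathrm{Agr}(g,Q)\ge\mathrm{Agr}(g,p)-\beta .$$
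*Then $d_{\rm TV}(P,Q)\le2d_{\rm TV}(P,H)+2\alpha+\beta$.*

*Proof.* We have $\mathrm{Agr}(H,Q)\ge\mathrm{Agr}(g,Q)-\alpha\ge\mathrm{Agr}(H,p)-2\alpha-\beta$. Hence $d_{\rm TV}(H,Q)\le d_{\rm TV}(H,P)+2\alpha+\beta$, and the triangle inequality finishes the proof. ∎

Agreement is controlled by Scheffé tests. For any $f:\mathcal X\to[0,1]$, we have $\min(h,p)\le fp+(1-f)h$ and $\int fp\le\int f\,dP$. Therefore
$$\mathrm{Agr}(h,p)-\mathrm{Agr}(h,q)\le\int f\,dP-\int fq+\int\big(fq+(1-f)h-\min(h,q)\big).\tag{1}$$
The last integral vanishes if $f=1$ on $\{h>q\}$ and $f=0$ on $\{h<q\}$.

### 2.2 Disjoint Pieces

Agreement is additive over disjoint pieces. It therefore suffices to agree with each of the $n$ pieces as much as $P$ does, and we never need to decide which pieces fit together.

We build on the algorithms of [KST26, AACSSZ26], which run multiplicative weights over agreement constraints and respond with pointwise weighted quantiles. From [KST26] we also take the one-sided constraints, an extra expert for total mass, and the idea of interleaving rejection sampling with samples from $P$.

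Solving every constraint to accuracy $\varepsilon/k$ would cost $k^2\log n/\varepsilon^2$ samples. Instead we make the error of a piece proportional to its own mass $a_i$. After $s$ samples it is about $\varepsilon a_i+\log(n/k)/(\varepsilon s)$, and the masses in a hypothesis sum to one. The quantile threshold gets a floor that is also proportional to the masses, which makes rejection sampling efficient at no further cost in accuracy.

### 2.3 Densities in Fixed Dimension

Theorem 1 needs a finite list of pieces, while the simplices in Theorem 3 are arbitrary. We show that each simplex of a good hypothesis contains a simple polytope that is defined by a pilot sample and captures almost all of the relevant mass. The list of all such polytopes has polynomial size, and we hand the whole list to the algorithm.

### 2.4 Overlapping Mixtures

The Scheffé test of a mixture thresholds a sum of $k$ nonnegative terms. Up to a margin, it is a polynomial of degree $\tilde O(\sqrt k/\varepsilon)$ in simpler tests. A product of tests $\mathbf 1[h_i>q]$ is the test of the single function $\min_i h_i$. Since the polynomial has coefficients of both signs, we need these tests to be matched from both sides. Negative signs destroy the quantile interpretation, but the analysis only needs a point where a weighted vote crosses the threshold.

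For the lower bound, we replace a sum of $r$ signs by a function that is close to it in $L_1$ and has no low-degree Fourier coefficients. The resulting target is near a mixture, yet hides which mixture.

### 2.5 Other Related Work

Charging an expert only for the rounds in which it is active is the idea behind Winnow and sleeping experts [Lit88, FSSW97]. It has been used for multi-group learning [TH22] and for piecewise polynomial regression [CG23]. Predicting at a sign change is a standard device in calibration [Fos99].

Our polynomial approximation follows the $2^{\tilde O(\sqrt n)}$-time agnostic learner for disjunctions [KKMS08]. The geometric step is related to halfspace containers [BKMS21] and to compression schemes for densities [ABHLMP20]. The lower bound combines the SQ dimension method [BFJKMR94], approximate resilience [DFTWW15], and planted constraint satisfaction [FPV18]. SQ lower bounds for robust estimation in growing dimension appear in [DKS17].

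## 3 Matching Scheffé Tests

This section gives the algorithm behind all of our upper bounds.

A *test* is a triple $(\sigma_j,h_j,\bar h_j)$ with $\sigma_j\in\{\pm1\}$ and $0\le h_j\le\bar h_j$. Both functions can be evaluated. The *envelope* $\bar h_j$ has known mass $a_j>0$, and we can sample from $\bar h_j/a_j$. Fix $n$ tests and $0<\eta\le1/8$ such that $\eta a_j\le1$ for all $j$.

### 3.1 The response to a weight vector

For positive weights $w_0,\dots,w_n$, define
$$M=\sum_{j\ge1}w_j\bar h_j,\qquad a_w=\sum_{j\ge1}w_ja_j,\qquad \Lambda=w_0+\eta a_w,$$
$$F(x,u)=\sum_{j\ge1}\sigma_jw_j\mathbf 1[h_j(x)>u].$$
For each $x$, the function $F(x,\cdot)$ is a right-continuous step function that is eventually zero. The *response* is
$$q(x)=\min\{u\ge0:F(x,u)\le\Lambda\}.$$

If $q(x)=0$, set $\kappa(x)=0$. Otherwise $F(x,q(x)^-)>\Lambda\ge F(x,q(x))$, and we choose $\kappa(x)\in[0,1)$ so that
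$$(1-\kappa(x))F(x,q(x))+\kappa(x)F(x,q(x)^-)=\Lambda .$$
Finally, put
$$f_j=(1-\kappa)\mathbf 1[h_j>q]+\kappa\mathbf 1[h_j\ge q].\tag{2}$$

**Lemma 8.** *The response has the following properties.*

1. *$\sum_{j\ge1}\sigma_jw_jf_j(x)\le\Lambda$ for all $x$, with equality if $q(x)>0$.*
2. *$\Lambda q\le M$.*
3. *$f_j\in[0,1]$, with $f_j=1$ on $\{h_j>q\}$ and $f_j=0$ on $\{h_j<q\}$. Moreover, $\int f_jq\le a_j$.*

*Proof.* Part 1 is the choice of $q$ and $\kappa$. For part 2, note that $F(x,u)>\Lambda$ for $u<q(x)$. Thus $\Lambda q(x)\le\int_0^{q(x)}F(x,u)\,du\le\sum_jw_jh_j(x)\le M(x)$. Part 3 follows from (2), which also gives $f_jq\le h_j$. ∎

Given the values $h_j(x)$, we can compute $q(x)$ and all $f_j(x)$ in time $O(n\log n)$ by sorting. If all signs are positive, linear-time weighted selection gives $O(n)$.

### 3.2 The algorithm

> **Algorithm 1** (parameters $\eta$ and $T$)
>
> Set $w_0=\dots=w_n=1$. In each of $T$ rounds, store the weights, which define $M,a_w,\Lambda,q,f_j$. Then take at most one of the following two steps.
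>
> - **Data step**, with probability $\eta/2$. Draw $X\sim P$. Multiply $w_0$ by $1-\eta$, and multiply each $w_j$, $j\ge1$, by $1+\eta\sigma_jf_j(X)-\eta^2a_j$.
> - **Model step**, with probability $\eta a_w/(2\Lambda)$. Draw $Y\sim M/a_w$ and accept it with probability $\Lambda q(Y)/M(Y)$. If it is accepted, multiply $w_0$ by $1+\eta$, and multiply each $w_j$, $j\ge1$, by $1-\eta\sigma_jf_j(Y)$.
>
> Abort if more than $\eta T$ data steps are required.

The model step has probability at most $1/2$ because $\Lambda\ge\eta a_w$. Its acceptance probability is at most one by Lemma 8. In each round, an accepted point has sub-probability density $(\eta/2)q$.

Write $q_t$ and $f_{t,j}$ for the functions in round $t$, and define
$$\bar q=\frac1T\sum_tq_t,\qquad \bar m=\int\bar q,\qquad A_j=\frac1T\sum_t\int f_{t,j}\,dP,\qquad B_j=\frac1T\sum_t\int f_{t,j}\,q_t .$$

**Theorem 9.** *Let $1\le k\le n$, $L=k\ln\frac{e(n+1)}{k\delta}$ and $T=\lceil4L/\eta^3\rceil$. Algorithm 1 uses $O(L/\eta^2)$ samples. With probability at least $1-2\delta$, it does not abort, $\bar m\le1+7\eta$, and every $I\subseteq[n]$ with $|I|\le k$ satisfies*
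$$\sum_{j\in I}\big(\sigma_j(A_j-B_j)-4\eta A_j-4\eta a_j\big)\le\eta.\tag{3}$$

We analyze the run without the abort rule. The first lemma says that the weights stay small. The second says that an unmatched test would make its weight large.

**Lemma 10.** *Almost surely, $\sum_{j=0}^nw_j\le n+1$ at all times.*

*Proof.* A data step changes the sum by $\eta\big(\sum_{j\ge1}\sigma_jw_jf_j(X)-\Lambda\big)\le0$. An accepted point has $q(Y)>0$, so by Lemma 8 a model step changes the sum by $\eta(w_0-\Lambda)\le0$. ∎

Define quantities that are determined before round $t$:
$$G_{t,0}=(1-2\eta)\int q_t-1-2\eta,$$
$$G_{t,j}=\sigma_j\Big(\int f_{t,j}\,dP-\int f_{t,j}q_t\Big)-4\eta\int f_{t,j}\,dP-4\eta a_j\qquad(j\ge1).$$

**Lemma 11.** *Let $w_j$ denote the final weights, and let $N_j=w_j^{-1}\exp\big(\frac{\eta^2}2\sum_tG_{t,j}\big)$. Then $\mathbb E N_j\le1$ for $j=0,\dots,n$.*

*Proof.* Round $t$ multiplies $w_j$ by $1+y$ for some $y$ with $|y|\le2\eta$. Hence $(1+y)^{-1}\le1-y+2y^2$.

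Let $j\ge1$, and abbreviate $f=f_{t,j}$, $\sigma=\sigma_j$ and $a=a_j$. In a data step, $y=\eta\sigma f(X)-\eta^2a$. Since $f^2\le f$ and $\eta a\le1$,
$$-y+2y^2\le-\eta\sigma f(X)+4\eta^2f(X)+2\eta^2a .$$
In an accepted model step, $-y+2y^2\le\eta\sigma f(Y)+2\eta^2f(Y)$. Integrate these bounds against $(\eta/2)P$ and $(\eta/2)q_t$ respectively, and use $\int fq_t\le a$. This gives
$$\mathbb E\big[(1+y)^{-1}\mid\text{past}\big]\le1-\tfrac{\eta^2}2G_{t,j}\le\exp\big(-\tfrac{\eta^2}2G_{t,j}\big).$$

For $j=0$, we have $y=-\eta$ with probability $\eta/2$ and $y=\eta$ with probability $(\eta/2)\int q_t$. The same inequality follows. Thus $N_j$ is the final value of a nonnegative supermartingale that starts at one. ∎

*Proof of Theorem 9.* The number of data steps is binomial with mean $\eta T/2$. By a Chernoff bound, it exceeds $\eta T$ with probability at most $e^{-\eta T/6}\le\delta$.

By Lemma 11 and Markov's inequality, $\sum_{j=0}^nN_j\le(n+1)/\delta$ with probability at least $1-\delta$. Assume this, and let $I\subseteq\{0,\dots,n\}$ have size $i\in[1,k]$. Lemma 10 and the AM–GM inequality give
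$$\frac{\eta^2}2\sum_{j\in I}\sum_tG_{t,j}=\sum_{j\in I}(\ln w_j+\ln N_j)\le i\ln\frac{n+1}i+i\ln\frac{n+1}{\delta i}\le2L .$$
The last step uses that $i\ln\frac{e(n+1)}{\delta i}$ is increasing for $i\le n$.

Dividing by $\eta^2T/2\ge2L/\eta$ proves (3). The choice $I=\{0\}$ gives $(1-2\eta)\bar m\le1+3\eta$, and hence $\bar m\le1+7\eta$. ∎

### 3.3 The output

The output distribution is
$$Q=\frac{\bar q+\eta\,\bar h_1/a_1}{\bar m+\eta}.$$
On the event of Theorem 9, $Q\ge\bar q/(1+8\eta)$. Consequently,
$$\mathrm{Agr}(g,Q)\ge\mathrm{Agr}(g,\bar q)-8\eta\qquad\text{for all }g\ge0.\tag{4}$$

To sample from $Q$, repeat the following trial until it returns a point. Choose a uniformly random round. With probability $\eta a_w/(2\Lambda)$, propose a point as in that round's model step and return it if accepted. On a disjoint event of probability $\eta^2/2$, return a sample from $\bar h_1/a_1$.

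A trial has sub-probability density $(\eta/2)(\bar q+\eta\bar h_1/a_1)$. The result therefore has law exactly $Q$, and the expected number of trials is $O(\eta^{-2})$. No further samples from $P$ are used. The stored weights also let us evaluate the numerator of $Q$ at any point.

## 4 Fast Selection from Disjoint Pieces

We prove Theorem 1 in a form that does not require $H_I$ to have mass exactly one.

**Lemma 12.** *With the samples and time of Theorem 1, we can output $Q$ such that, with probability at least $1-\delta$,*
$$\mathrm{Agr}(H_I,Q)\ge\mathrm{Agr}(H_I,p)-\Delta(I)-\varepsilon$$
*for all $I$ with $|I|\le k$ and $\int H_I\le2$.*

*Proof.* Run Algorithm 1 on the tests $(+1,h_j,h_j)$ with $\eta=\varepsilon/42$ and confidence parameter $\delta/2$. Each of the $O(L/\varepsilon^3)$ rounds takes time $O(n)$.

Since $B_j\le a_j$, inequality (3) gives
$$(1-4\eta)\sum_{j\in I}(A_j-B_j)\le\eta+8\eta\sum_{j\in I}a_j\le17\eta .$$
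Apply (1) with $h=h_j$, $q=q_t$ and $f=f_{t,j}$. Averaging over $t$ and using concavity,
$$\sum_{j\in I}\mathrm{Agr}(h_j,\bar q)\ge\sum_{j\in I}\mathrm{Agr}(h_j,p)-34\eta .$$

Next, we have the pointwise inequalities
$$\sum_{j\in I}\min(h_j,p)\ge\min(H_I,p),\qquad \sum_{j\in I}\min(h_j,\bar q)\le\min(H_I,\bar q)+H_I-\max_{j\in I}h_j .$$
For the second, bound the term of the largest piece by $\min(H_I,\bar q)$ and every other term by $h_j$. Integrating and applying (4) proves the lemma. ∎

*Proof of Theorem 1.* Apply Proposition 7 with $g=H=H_I$, $\alpha=0$ and $\beta=\Delta(I)+\varepsilon$. ∎

*Proof of Corollary 2.* Use the pieces $(1+\varepsilon)^{-i}H_j$ for all integers $i\ge0$ with $(1+\varepsilon)^{-i}\ge\varepsilon/(2k)$. There are $O(n\log(k/\varepsilon)/\varepsilon)$ of them.

Given a mixture $H$, discard its weights below $\varepsilon/k$ and round the others down to this grid. The result $g$ satisfies $g\le H$ and $\int g\ge1-2\varepsilon$. Its overlap is at most that of $H$, since the sum of all but the largest entry of a vector is monotone in each entry. Apply Lemma 12 and Proposition 7, and rescale $\varepsilon$. ∎

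## 5 Densities in Fixed Dimension

In this section, constants may depend on $d$ and $\ell$.

### 5.1 Finding the pieces

Draw a pilot sample of size $n_0=O\big((k/\varepsilon)\log(k/(\varepsilon\delta))\big)$. A *candidate halfspace* is a closed halfspace whose boundary passes through $d$ affinely independent pilot points. A *candidate polytope* is a bounded, full-dimensional intersection of at most $d(d+1)$ candidate halfspaces. There are $n_0^{O(1)}$ candidate polytopes.

**Lemma 13.** *Fix $H\in\mathcal P_k$ with simplices $S_1,\dots,S_k$, and let $\nu$ be the measure with density $\min(p,H)$. With probability at least $1-\delta$, every $S_j$ with $\nu(S_j)\ge\varepsilon/k$ contains a candidate polytope $R_j$ such that $\nu(S_j\setminus R_j)<\varepsilon/k$.*

*Proof.* For the analysis, mark each pilot point $X$ independently with probability $(d\nu/dP)(X)$. A pilot point is then marked and lies in a set $E$ with probability $\nu(E)$.

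For fixed $j$, consider the sets $S_j\setminus R$, where $R$ is any intersection of at most $d(d+1)$ closed halfspaces. This family has VC dimension $O(1)$. The $\varepsilon$-net theorem [HW87, BEHW89] says that, in a family of VC dimension $v$, a sample of size $O((v\log(1/\alpha)+\log(1/\beta))/\alpha)$ hits every set of probability at least $\alpha$, except with probability $\beta$. Take $\alpha=\varepsilon/k$ and $\beta=\delta/k$. Then, with probability at least $1-\delta$, every such set of $\nu$-measure at least $\varepsilon/k$ contains a marked point, for all $j$.

Suppose $\nu(S_j)\ge\varepsilon/k$, and let $V$ be the set of marked points in $S_j$. Hyperplanes are $\nu$-null and are intersections of two halfspaces, so $V$ lies in no hyperplane. Thus $\mathrm{conv}(V)$ is full-dimensional, and its facets define candidate halfspaces.

Each of the $d+1$ inequalities defining $S_j$ holds on $\mathrm{conv}(V)$. By linear programming duality, each is implied by at most $d$ facet inequalities of $\mathrm{conv}(V)$. Let $R_j$ be the intersection of all the facet halfspaces used. Then $\mathrm{conv}(V)\subseteq R_j\subseteq S_j$, so $R_j$ is a candidate polytope. The set $S_j\setminus R_j$ contains no marked point, so its measure is less than $\varepsilon/k$. ∎

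*Proof of Theorem 3.* **The list.** Let $\Sigma_0=\{x\ge0:\sum_ix_i\le1\}$ and $b=\binom{d+\ell}d$. Let $\Pi$ be the set of nonzero polynomials of degree at most $\ell$ that have coefficients in $\frac{\varepsilon}{kb}\mathbb Z$, are nonnegative on $\Sigma_0$, and have mean at most $2$ on $\Sigma_0$.

By equivalence of norms, their coefficients are $O(1)$, so $|\Pi|=(k/\varepsilon)^{O(1)}$. Nonnegativity is a semialgebraic condition of constant size, so $\Pi$ can be listed in polynomial time.

Triangulate each candidate polytope into $O(1)$ simplices. For each resulting simplex $\Sigma$, fix an affine bijection $A:\Sigma_0\to\Sigma$. For each $\pi\in\Pi$, create the piece
$$h=(\pi\circ A^{-1})\,\mathbf 1_\Sigma/\mathrm{vol}(\Sigma).$$
Its mass is the mean of $\pi$. The sum of the absolute coefficients of $\pi$ bounds its maximum and is at most a constant times its mean. Rejection sampling from the uniform distribution on $\Sigma$ therefore takes constant expected time. Add an arbitrary piece if the list is empty.

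The list has size $n=\mathrm{poly}(n_0,k/\varepsilon)$. Apply Lemma 12 to it with fresh samples and parameter $k'=O(k)$, capped at $n$. The sample and time bounds follow.

**Correctness.** Fix $H\in\mathcal P_k$ with $d_{\rm TV}(P,H)\le\mathsf{OPT}+\varepsilon$, and assume the event of Lemma 13. The polytopes $R_j$ split into at most $k'$ simplices with disjoint interiors. Their union misses at most $\varepsilon$ of the mass of $\nu$.

On each such simplex $\Sigma$, the polynomial $\mathrm{vol}(\Sigma)\,H\circ A$ is nonnegative on $\Sigma_0$ and has mean at most one. Round its coefficients up to the grid. Every monomial takes values in $[0,1]$ on $\Sigma_0$, so the polynomial increases by between $0$ and $\varepsilon/k$. The result is zero or lies in $\Pi$.

Let $g$ be the sum of the corresponding pieces. Then $g\ge H$ almost everywhere on the union of the $R_j$, and
$$\int(g-H)_+=O(\varepsilon),\qquad \mathrm{Agr}(g,p)\ge\mathrm{Agr}(H,p)-\varepsilon .$$
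The overlap is zero, and $\int g\le2$ once $\varepsilon$ is below a constant. Lemma 12 and Proposition 7 give $d_{\rm TV}(P,Q)\le2\,\mathsf{OPT}+O(\varepsilon)$. Rescale $\varepsilon$ and $\delta$. ∎

### 5.2 Gaussian mixtures

*Proof of Corollary 4.* It suffices to approximate every mixture within $O(\varepsilon)$ by a member of $\mathcal P_{k'}$ for a suitable $k'$, and then apply Theorem 3. Choose $\ell$ with $d^2/(\ell+1)<\gamma$.

**One Gaussian.** The standard Gaussian has mass at most $\varepsilon$ outside $[-R,R]^d$ for some $R=O(\sqrt{\log(1/\varepsilon)})$ with $R\ge1$. Let $\rho=(\varepsilon/R^d)^{1/(\ell+1)}$. Cover this cube by cells of any cubical grid with side in $(\rho/2,\rho]$.

On each cell, the degree-$\ell$ Taylor polynomial has error $O(\rho^{\ell+1})$. Adding this error bound makes it nonnegative. We obtain an approximation with $L_1$ error $O(\varepsilon)$ on $m=O((R/\rho)^d)$ cells, and $m^d\log(1/\varepsilon)=O(\varepsilon^{-\gamma})$.

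Apply this to each component by an affine change of variables. The mixture is then $O(\varepsilon)$-close to a normalized sum of $km$ nonnegative polynomials, each supported on a parallelepiped.

**Arbitrary Gaussians.** The facets of these parallelepipeds lie in $O(km)$ hyperplanes. The bounded cells of their arrangement can be triangulated with $k'=O((km)^d)$ simplices [Mat02]. This proves part 2.

**Spherical Gaussians.** Here we may choose all cells to be dyadic cubes. Within each orthant, add the smallest common dyadic ancestor of every pair of cubes. This at most doubles their number.

Now each dyadic child of a cube in the family contains at most one maximal proper subcube from the family. A cube with one subcube removed is a union of at most $2d$ boxes. Hence the cubes have a common refinement into $O(km)$ boxes, and so into $k'=O(km)$ simplices. This proves part 1. ∎

## 6 Selection among Overlapping Mixtures

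This section proves Theorem 5. We begin with the polynomial that replaces the threshold.

**Lemma 14.** *There is a polynomial $\pi$ of degree $D'=O(D)$ that maps $[0,2r]$ into $[0,1]$, with $\pi\le\varepsilon$ on $[0,1]$ and $\pi\ge1-\varepsilon$ on $[1+\varepsilon,2r]$.*

*Proof.* Consider the function that equals $1/4$ for $z\le1$, equals $3/4$ for $z\ge1+\varepsilon$, and is linear in between. Substitute $z=r(1-\cos\vartheta)$. For $z\le3/2$ we have $|dz/d\vartheta|=\sqrt{z(2r-z)}\le\sqrt{3r}$. The function is therefore even and $O(\sqrt r/\varepsilon)$-Lipschitz in $\vartheta$.

By Jackson's theorem, it is within $1/8$ of a cosine polynomial of degree $O(\sqrt r/\varepsilon)$. This is a polynomial of the same degree in $z$. Compose it with $y\mapsto\Pr[\mathrm{Bin}(m,y)>m/2]$ for $m=O(\log(1/\varepsilon))$. ∎

*Proof of Theorem 5.* **The tests.** Let $K=\lceil k/\varepsilon\rceil$. Call the functions $(b/m)H_j$, for $b\in[K]$, $m\in[2K]$ and $j\in[n]$, *elementary*. For every $D'$-tuple of elementary functions, let $h$ be their pointwise minimum and let $\bar h$ be the first of them. Include both tests $(+1,h,\bar h)$ and $(-1,h,\bar h)$.

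There are $(nk/\varepsilon)^{O(D)}$ tests, and each envelope has mass at most $K$. Run Algorithm 1 with $\eta=\varepsilon/(9K\Gamma)$, where $\Gamma=(2k/r)^{O(D)}\ge1$ is specified below. Use Theorem 9 with its parameter $k$ equal to $1$ and confidence parameter $\delta/2$. The stated sample and time bounds follow.

The two tests of a function $h$ share the same $f_{t,h}$. Thus (3) gives
$$|A_h-B_h|\le9K\eta=\varepsilon/\Gamma\qquad\text{for every }h.\tag{5}$$

**Expanding a Scheffé test.** Let $H=\sum_{i\in I}\alpha_iH_i$ be any mixture in the class. Round each weight down to $b_i/K$ with $b_i$ an integer, and drop those with $b_i=0$. The result $g$ satisfies $g\le H$ and $\int g\ge1-\varepsilon$. Define
$$Z(x,u)=\frac1K\sum_{i\in I}\sum_{m=1}^{2K}\mathbf 1\big[(b_i/m)H_i(x)>u\big].$$
For $u>0$, define $Z^-(x,u)$ in the same way with $\ge$ in place of $>$.

For $u>0$, put $y_i=b_iH_i(x)/(Ku)$. Component $i$ contributes between $\min(2,y_i)-1/K$ and $\min(2,y_i)$ to each of $Z$ and $Z^-$. Both therefore lie in $[0,2r]$, and
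$$\min(2,g(x)/u)-\varepsilon\le Z(x,u)\le Z^-(x,u)\le g(x)/u.\tag{6}$$
For $u=0$, we have $Z=0$ if $g(x)=0$, and $Z\in[2,2r]$ otherwise.

A polynomial of degree $D'$ bounded by one on $[0,1]$ has coefficients of total absolute value $2^{O(D')}$. Also, $Z/(2r)$ is a combination of indicators with nonnegative coefficients of total at most $k/r$. Finally, a product of such indicators is the indicator of the corresponding minimum. Expanding $\pi(Z)$ in powers of $Z/(2r)$ therefore gives
$$\pi(Z(x,u))=\pi(0)+\sum_hc_h\mathbf 1[h(x)>u],\qquad \sum_h|c_h|\le\Gamma,$$
for a bound $\Gamma=(2k/r)^{O(D)}$ that does not depend on $H$. The same identity holds for $Z^-$, with $\ge$ in place of $>$.

Let $\kappa_t$ be the tie-breaking function of round $t$. By (2),
$$\varphi_t:=\pi(0)+\sum_hc_hf_{t,h}=(1-\kappa_t)\,\pi\big(Z(\cdot,q_t)\big)+\kappa_t\,\pi\big(Z^-(\cdot,q_t)\big),$$
where the last term is absent when $q_t=0$.

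**Bounding the error.** Lemma 14 and (6) show that $\varphi_t\in[0,1]$. They also show that $\varphi_t\le\varepsilon$ on $\{g\le q_t\}$ and $\varphi_t\ge1-\varepsilon$ on $\{g>(1+2\varepsilon)q_t\}$. Checking these two regions and the region between them gives
$$\varphi_tq_t+(1-\varphi_t)g-\min(g,q_t)\le\varepsilon|g-q_t|+2\varepsilon q_t .$$
Insert this into (1), average over $t$, and use concavity and (5):
$$\mathrm{Agr}(g,p)-\mathrm{Agr}(g,\bar q)\le\pi(0)(1-\bar m)+\sum_hc_h(A_h-B_h)+\varepsilon(1+3\bar m)=O(\varepsilon).$$
The last bound uses $0\le\pi(0)\le\varepsilon$ and $\bar m\le2$. Now apply (4) and Proposition 7, and rescale $\varepsilon$. ∎

## 7 Lower Bounds for Overlapping Mixtures

This section proves Theorem 6. Let $t=\lfloor\lambda\rfloor$, and let $S(y)=y_1+\dots+y_r$ on the uniform cube $\{\pm1\}^r$. We use Khintchine's inequality: a sum of $m$ independent uniform signs has expected absolute value at least $\sqrt{m/2}$.

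**Lemma 15.** *There is a function $\psi:\{\pm1\}^r\to\mathbb R$ whose Fourier coefficients vanish on all sets of size at most $t$, and which satisfies $\mathbb E|S-\psi|\le t$.*

*Proof.* By duality, the minimum of $\mathbb E|S-\psi|$ over such $\psi$ equals the maximum of $\mathbb E[S\pi]$ over multilinear $\pi$ of degree at most $t$ with $|\pi|\le1$ on the cube. Now $\mathbb E[S\pi]=\sum_i\hat\pi(\{i\})$ is the derivative at zero of $z\mapsto\pi(z,\dots,z)$. This polynomial has degree at most $t$ and is bounded by one on $[-1,1]$. Bernstein's inequality bounds its derivative at zero by $t$. ∎

The next lemma is the usual SQ dimension argument [BFJKMR94].

**Lemma 16.** *Let $U$ be a distribution, and let $P_\theta=(1+u_\theta)U$ for $\theta\in\Theta$, where $|u_\theta|\le1$ and $\mathbb E_Uu_\theta=0$. Suppose that all $\theta\ne\theta'$ satisfy $|\mathbb E_Uu_\theta u_{\theta'}|\le\tau^2/2$ and $d_{\rm TV}(P_\theta,P_{\theta'})>2\xi$. If an SQ algorithm learns every $P_\theta$ to distance $\xi$ with probability at least $2/3$, then $1+2J/\tau^2\ge2|\Theta|/3$.*

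*Proof.* Fix a query $\varphi$, and suppose that $b$ indices satisfy $|\mathbb E_U\varphi u_\theta|>\tau$. Summing these $u_\theta$ with suitable signs and applying Cauchy–Schwarz gives $b^2\tau^2\le b+b^2\tau^2/2$. Hence $b\le2/\tau^2$.

Let the oracle answer $\mathbb E_U\varphi$ whenever this is allowed, and fix the algorithm's randomness. All but $2J/\tau^2$ indices then give the same transcript and the same output. That output is $\xi$-close to at most one $P_\theta$. Averaging over the randomness proves the claim. ∎

*Proof of Theorem 6.* Set $\rho=1/\max(r,\|\psi\|_\infty)$ and $\varepsilon=\rho\sqrt r/32$. In both constructions, $U$ is uniform, and each $\theta$ defines a map $y^\theta:\mathcal X\to\{\pm1\}^r$ that is uniform under $U$. Put
$$H_\theta=(1+\rho S(y^\theta))U,\qquad P_\theta=(1+\rho\psi(y^\theta))U .$$
Lemma 15 gives $d_{\rm TV}(P_\theta,H_\theta)\le\rho t/2$. We will verify that
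$$d_{\rm TV}(H_\theta,H_{\theta'})\ge\rho\sqrt r/6\qquad(\theta\ne\theta').\tag{7}$$

Suppose the class contains a distribution within $\varepsilon'=\rho\sqrt r/(64C)$ of each $H_\theta$. Then the algorithm learns each $P_\theta$ to distance $\xi=C(\rho t/2+\varepsilon')+\varepsilon$. Since $(C+1)t\le\sqrt r/24$, inequality (7) gives
$$d_{\rm TV}(P_\theta,P_{\theta'})\ge\rho\sqrt r/6-\rho t>2\xi .$$
It remains to construct the maps and bound the correlations of $u_\theta=\rho\psi(y^\theta)$.

**Part 1.** Let $m>r$ be prime, let $\mathcal X=\{\pm1\}^{[r]\times\mathbb F_m}$, and list the $n=rm$ distributions $(1+\rho r\,x_{j,v})U$. Let $\Theta$ be the set of polynomials over $\mathbb F_m$ of degree at most $t$, and put $y^\theta_j=x_{j,\theta(j)}$. Then $H_\theta$ is the average of $r$ listed distributions.

Two distinct polynomials select at most $t$ common coordinates. By Lemma 15, $u_\theta$ and $u_{\theta'}$ have disjoint Fourier supports, so they are orthogonal. Moreover, $S(y^\theta)-S(y^{\theta'})$ is a sum of at least $2(r-t)\ge r$ independent signs, which gives (7). Since $|\Theta|=m^{t+1}$, Lemma 16 yields $J/\tau^2=\Omega(n^{t+1})$.

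**Part 2.** For large $m$, let $\mathcal X=([m]\times\{\pm1\})^r$, with points $x=((v_j,b_j))_{j\le r}$. List the $k=2rm$ uniform distributions on the slabs $\{x:(v_j,b_j)=(v,b)\}$. Each point lies in exactly $r$ slabs.

For $\theta\in\{\pm1\}^m$, put $y_j^\theta=\theta(v_j)b_j$. Then $H_\theta$ is the mixture in which slab $(j,v,b)$ has weight $(1+\rho r\,\theta(v)b)/(2rm)\ge0$.

By Hoeffding's inequality and a union bound, there is a set $\Theta$ of $2^{\Omega(\sqrt m)}$ vectors whose pairwise correlations $c=\langle\theta,\theta'\rangle/m$ satisfy $|c|\le m^{-1/4}$. The pairs $(y_j^\theta,y_j^{\theta'})$ are independent across $j$ and have correlation $c$. Thus
$$|\mathbb E_Uu_\theta u_{\theta'}|=\rho^2\Big|\sum_{|A|>t}\hat\psi(A)^2c^{|A|}\Big|\le m^{-(t+1)/4}.$$

Furthermore, $y_j^\theta-y_j^{\theta'}=2y_j^\theta\chi_j$, where the indicators $\chi_j$ are independent of $y^\theta$ and have mean $(1-c)/2\ge1/4$. Jensen's inequality gives $\mathbb E|S(y^\theta)-S(y^{\theta'})|\ge\frac12\sqrt{r/2}$, which proves (7).

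Since $t+1>\lambda$ and $k=O(m)$, any $\tau\ge k^{-\lambda/8}$ satisfies $\tau^2/2\ge m^{-(t+1)/4}$ for large $m$. Lemma 16 then gives $J\ge2^{\Omega(\sqrt k)}$.

Finally, identify $[m]\times\{\pm1\}$ with $2m$ equal subintervals of $[0,1]$, so that each slab is a box in $\mathbb R^r$. The uniform distribution on the unit cube is within $\varepsilon'$ of some finite mixture of spherical Gaussians, whose size depends only on $r$ and $C$. Rescaling coordinates transfers this approximation to every slab. Each $H_\theta$ is therefore within $\varepsilon'$ of a mixture of $O(m)$ axis-aligned Gaussians, and the same argument applies. ∎

## A Sample Lower Bound for Disjoint Pieces

Let $n\ge2k$ and $b=\lfloor\log_2(n/k)\rfloor$. Split a domain of $2kb$ points into $k$ blocks of $b$ pairs. On each block, create the $2^b$ pieces that give the two points of every pair the masses $(1\pm c\varepsilon)/(2kb)$, in either order. Here $c$ is a large constant and $\varepsilon$ is sufficiently small.

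There are at most $n$ pieces. Choosing one per block produces exactly the standard hard family for learning a distribution on $2kb$ points. Learning this family to distance $\varepsilon$ with probability $9/10$ takes $\Omega(kb/\varepsilon^2)$ samples [Can20]. Since $\mathsf{OPT}=0$, the bound $\Omega(k\log(n/k)/\varepsilon^2)$ holds for every approximation factor.

## References

- [AACS26] A. Aamand, M. Aliakbarpour, J. Y. Chen, S. Silwal. How fast can you find a good hypothesis? COLT 2026.
- [AACSSZ26] A. Aamand, M. Aliakbarpour, J. Y. Chen, S. Silwal, R. Stevens, L.-Y. Zou. A good way to find good hypotheses. arXiv:2612.03066.
- [ABHLMP20] H. Ashtiani, S. Ben-David, N. Harvey, C. Liaw, A. Mehrabian, Y. Plan. Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. JACM 2020.
- [ADLS17] J. Acharya, I. Diakonikolas, J. Li, L. Schmidt. Sample-optimal density estimation in nearly-linear time. SODA 2017.
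- [BBEKM21] O. Bousquet, M. Braverman, K. Efremenko, G. Kol, S. Moran. Statistically near-optimal hypothesis selection. FOCS 2021.
- [BEHW89] A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. JACM 1989.
- [BFJKMR94] A. Blum, M. Furst, J. Jackson, M. Kearns, Y. Mansour, S. Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. STOC 1994.
- [BKM19] O. Bousquet, D. Kane, S. Moran. The optimal approximation factor in density estimation. COLT 2019.
- [BKMS21] M. Braverman, G. Kol, S. Moran, R. Saxena. Near optimal distributed learning of halfspaces for two parties. COLT 2021.
- [Can20] C. Canonne. A short note on learning discrete distributions. 2020.
- [CDSS14a] S. Chan, I. Diakonikolas, R. Servedio, X. Sun. Efficient density estimation via piecewise polynomial approximation. STOC 2014.
- [CDSS14b] S. Chan, I. Diakonikolas, R. Servedio, X. Sun. Near-optimal density estimation in near-linear time using variable-width histograms. NeurIPS 2014.
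- [CG23] S. Chatterjee, S. Goswami. Spatially adaptive online prediction of piecewise regular functions. ALT 2023.
- [DFTWW15] D. Dachman-Soled, V. Feldman, L.-Y. Tan, A. Wan, K. Wimmer. Approximate resilience, monotonicity, and the complexity of agnostic learning. SODA 2015.
- [DK14] C. Daskalakis, G. Kamath. Faster and sample near-optimal algorithms for proper learning mixtures of Gaussians. COLT 2014.
- [DKS17] I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.
- [DL01] L. Devroye, G. Lugosi. *Combinatorial Methods in Density Estimation.* Springer, 2001.
- [DLS18] I. Diakonikolas, J. Li, L. Schmidt. Fast and sample near-optimal algorithms for learning multidimensional histograms. COLT 2018.
- [Fos99] D. Foster. A proof of calibration via Blackwell's approachability theorem. Games Econ. Behav. 1999.
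- [FPV18] V. Feldman, W. Perkins, S. Vempala. On the complexity of random satisfiability problems with planted solutions. SICOMP 2018.
- [FSSW97] Y. Freund, R. Schapire, Y. Singer, M. Warmuth. Using and combining predictors that specialize. STOC 1997.
- [HJOR22] Y. Hao, A. Jain, A. Orlitsky, V. Ravindrakumar. TURF: Two-factor, universal, robust, fast distribution learning algorithm. ICML 2022.
- [HW87] D. Haussler, E. Welzl. ε-nets and simplex range queries. Discrete Comput. Geom. 1987.
- [KKMS08] A. Kalai, A. Klivans, Y. Mansour, R. Servedio. Agnostically learning halfspaces. SICOMP 2008.
- [KST26] S. Kale, A. Shaeiri, K. Talwar. Statistically optimal and near linear time hypothesis selection. arXiv:2611.30003.
- [LB99] J. Q. Li, A. Barron. Mixture density estimation. NeurIPS 1999.
- [Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound. Machine Learning 1988.
- [Mat02] J. Matoušek. *Lectures on Discrete Geometry.* Springer, 2002.
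- [SOAJ14] A. Suresh, A. Orlitsky, J. Acharya, A. Jafarpour. Near-optimal-sample estimators for spherical Gaussian mixtures. NeurIPS 2014.
- [TH22] C. Tosh, D. Hsu. Simple and near-optimal algorithms for hidden stratification and multi-group learning. ICML 2022.
- [Yat85] Y. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. Ann. Statist. 1985.
- [Zou26] L.-Y. Zou. Hypothesis selection via weighted medians. arXiv:2610.20375.
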